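\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\UH}{\mathbb{H}}
\newcommand{\HH}{\widehat{\mathbb{H}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\title{The space-filling threshold for Lip-$\frac12$ Loewner curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

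\begin{document}

\maketitle

\begin{abstract}
A Loewner driving function with Lip-$\frac12$ seminorm $\sigma<4$ generates a simple curve. Lind and Rohde found a second phase transition: space-filling curves occur for large $\sigma$, but not for $\sigma<4.0001$. We show that this transition takes place exactly at $\sigma_*=10/\sqrt6=4.0824\ldots$ If $\sigma\le\sigma_*$, then the curve has empty interior and meets the real line in a countable set. For every $\sigma>\sigma_*$ there is a driving function of seminorm at most $\sigma$ whose curve fills the closed upper half-plane. Both statements come from comparing the Loewner flow with flows driven by square roots.
\end{abstract}

\section{Introduction}
A plane curve is space-filling if its image has non-empty interior. Many such curves, Hilbert's among them, can be grown by the Loewner equation and are thereby encoded by a real-valued driving function. How rough does this function have to be? For Brownian driving functions the answer is known: the SLE$_\kappa$ curve is simple precisely when $\kappa\le4$ and space-filling precisely when $\kappa\ge8$, see \cite{RS05,LSW04}.

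In the deterministic theory the role of $\kappa$ is played by the Lip-$\frac12$ seminorm. The first critical value was found by Lind \cite{Li05}. The purpose of this paper is to find the second.

\subsection{Loewner curves and their phases}
Let $\lambda:[0,\infty)\to\RR$ be continuous and let $\UH$ be the upper half-plane. For $z\in\overline{\UH}$, the Loewner equation
\begin{equation}\label{eq:LDE}
\partial_t g_t(z)=\frac{2}{g_t(z)-\lambda_t},\qquad g_0(z)=z,
\end{equation}
has a solution until the \emph{capture time} $T(z)\in[0,\infty]$ at which the denominator reaches $0$. The hull at time $t$ is $K_t=\{z\in\UH:T(z)\le t\}$, and $f_t=g_t^{-1}$ maps $\UH$ conformally onto $H_t=\UH\setminus K_t$. We say that $\lambda$ \emph{generates} the continuous curve $\gamma:[0,\infty)\to\overline{\UH}$ if $H_t$ is the unbounded component of $\UH\setminus\gamma[0,t]$ for every $t$. Put
\[
\|\lambda\|_{\frac12}=\sup_{s\ne t}\frac{|\lambda_t-\lambda_s|}{|t-s|^{1/2}},\qquad
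\Lambda_\sigma=\{\lambda:\|\lambda\|_{\frac12}\le\sigma,\ \lambda_0=0\},
\]
and let $\Gamma_\sigma$ be the set of curves generated by members of $\Lambda_\sigma$.

By the work of Marshall and Rohde \cite{MR05} and Lind \cite{Li05}, each $\lambda\in\Lambda_\sigma$ with $\sigma<4$ generates a simple curve, in fact a quasislit, and $4$ is the best constant. Lind and Rohde \cite{LR12} proved that a space-filling curve requires seminorm at least $4.0001$, although seminorm $4$ suffices for a curve to be dense in $\UH$. They also showed that the Hilbert curve has a Lip-$\frac12$ driving function, without a numerical bound on the seminorm. Hence there is a second critical value in $[4.0001,\infty)$. They point out that their constant is not optimal, and we know of no later improvement in either direction. Related work concerns the behavior of $\lambda$ at a single capture time, see Lind, Marshall and Rohde \cite{LMR10} and Zhang and Zinsmeister \cite{ZZ18}.

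\subsection{Results}
Set
\[
\sigma_*=\frac{10}{\sqrt6}=4.0824\ldots
\]
\begin{thm}\label{main}
The following statements hold.
\begin{enumerate}[(i)]
\item If $\sigma\le\sigma_*$ and $\gamma\in\Gamma_\sigma$, then $\gamma[0,\infty)$ has empty interior and $\gamma[0,\infty)\cap\RR$ is at most countable.
\item If $\sigma>\sigma_*$, then there exists $\gamma\in\Gamma_\sigma$ with $\gamma[0,\infty)=\overline{\UH}$.
\end{enumerate}
\end{thm}
Part $(i)$ is proved in Section~\ref{lower}, and part $(ii)$ in Sections~\ref{splitting} and~\ref{filling}.

A driving function on a bounded interval can be continued by a constant, and the curve in $(ii)$ covers a disc in finite time. By scaling, the choice of time interval is therefore immaterial.
\begin{cor}
The infimum of $\|\lambda\|_{\frac12}$ over all driving functions, on $[0,1]$ or on $[0,\infty)$, that generate a space-filling curve equals $10/\sqrt6$. It is not attained.
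\end{cor}

Our comparison argument resembles the method by which Schoug, Shekhar and Viklund \cite[Section~4]{SSV21} confine a quasislit to an explicit cone. They fix a well-chosen time, replace the increments of the driving function from that time by the extreme value $\sigma\sqrt s$, and use Gr\"onwall's inequality to compare the flow with an explicit solution. We work beyond $\sigma=4$, with the flow on the real line. As in \cite{LR12}, the obstruction to filling space comes from two capture times that are close together. Three square-root comparisons, based at these two times, give $(i)$.

The three comparisons turn out to be sharp simultaneously, for the maximum of two square-root functions. Since taking maxima does not increase the seminorm, this extremal configuration can be inserted into other driving functions at no cost. When $\sigma>\sigma_*$, inserting it at a time when the curve swallows a region cuts that region into three pieces. We prove $(ii)$ by showing that finitely many such cuts make all pieces small.

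\section{Preliminaries}\label{prel}
We write $g_{s,t}$, $f_{s,t}$, $K_{s,t}$ and $T_s(z)$ for the objects obtained by starting \eqref{eq:LDE} at time $s$. The following facts are standard, see \cite{BN,Kem17,Law05}.
\begin{enumerate}[(a)]
\item We have $f_{r,t}=f_{r,s}\circ f_{s,t}$. The equation respects translations, Brownian scaling and the reflection $\iota(z)=-\bar z$. Uniform convergence of driving functions implies locally uniform convergence of $f_{s,t}$ in $\UH$.
\item For $t>s$ we have $\overline{K_{s,t}}=\{z\in\overline{\UH}:T_s(z)\le t\}$. In particular, $T_s$ is lower semicontinuous.
\item If $\|\lambda\|_{\frac12}\le\sigma$, then $K_{s,t}\subset B(\lambda_s,C\sqrt{t-s})$ and $|f_{s,t}(z)-z|\le C\sqrt{t-s}$ on $\UH$, where $C=C(\sigma)$.
\item If $\lambda$ generates $\gamma$, then $f_t$ extends to a uniformly continuous function on $\overline{\UH}$, and $\gamma(t)=f_t(\lambda_t)$. If $\lambda$ generates curves on $[r,s]$ and on $[s,t]$, then on $[r,t]$ it generates the first curve followed by the image of the second under $f_{r,s}$.
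\end{enumerate}

\begin{lem}\label{hit}
If $\lambda$ generates $\gamma$ and $z\in\gamma[0,\infty)$, then $T(z)$ is the first time at which $\gamma$ visits $z$.
\end{lem}
\begin{proof}
Let $t$ be the time of the first visit. We may assume $z\neq\lambda_0$. If $T(z)>t$, then $g_t$ is continuous at $z$ and $g_t(z)\ne\lambda_t$, which contradicts $z=f_t(\lambda_t)$. Suppose that $T=T(z)<t$. For small $r$, the connected set $B(z,r)\cap\UH$ misses $\gamma[0,T]$, and it meets $K_T$ by (b). So it is disjoint from $H_T$. This contradicts $z\in\overline{H_t}\subset\overline{H_T}$.
\end{proof}

For $\sigma>4$ we use the constants
\[
a=\frac{\sigma-\sqrt{\sigma^2-16}}2,\quad b=\frac{\sigma+\sqrt{\sigma^2-16}}2,\quad c=\frac{\sigma+\sqrt{\sigma^2+16}}2,\quad \beta=\frac ab.
\]
They satisfy $a+b=\sigma$, $ab=4$ and $c-4/c=\sigma$. It follows that
\begin{equation}\label{eq:equiv}
\sigma>\sigma_*\iff b>\sqrt6\iff\beta<\tfrac23\iff c<2b,
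\end{equation}
and that
\begin{equation}\label{eq:crit}
b=\tfrac32a,\qquad \sigma=\tfrac52a,\qquad \tfrac4c=\tfrac12a\qquad\text{when }\sigma=\sigma_*.
\end{equation}

\subsection{Time reparametrization}
We use the time change of \cite{LMR10}. Suppose that $\|\lambda\|_{\frac12}\le\sigma$, where $\sigma>4$. Let $u_t>\lambda_t$ be a real solution of $\dot u_t=2/(u_t-\lambda_t)$, and fix a reference time $T'$. For those $t<T'$ at which $u_t$ is defined, set
\[
s=-\log(T'-t),\qquad X_s=\frac{\lambda_{T'}-u_t}{\sqrt{T'-t}},\qquad \xi_s=\frac{\lambda_{T'}-\lambda_t}{\sqrt{T'-t}}.
\]
Then $X_s<\xi_s\le\sigma$ and
\begin{equation}\label{eq:X}
\frac{dX_s}{ds}=\frac{X_s}2-\frac2{\xi_s-X_s}
=-\frac{(X_s-a)(X_s-b)}{2(\sigma-X_s)}-\frac{2(\sigma-\xi_s)}{(\sigma-X_s)(\xi_s-X_s)}.
\end{equation}

\subsection{The square-root driving function}\label{sqrt}
Let $\sigma>4$ and
\[
\omega_t=-\sigma\sqrt{|t|},\qquad t\in\RR.
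\]
Its Loewner maps $g^\omega_{s,t}$ and $f^\omega_{s,t}$ were computed in \cite{KNK04}, see also \cite{LMR10}. For $t\le0$ put
\[
k_t(z)=\bigl(z+a\sqrt{|t|}\bigr)\bigl(z+b\sqrt{|t|}\bigr)^{-\beta},\qquad \theta=\pi(1-\beta).
\]
Logarithmic differentiation shows that $k_t(g^\omega_{s,t}(z))$ does not depend on $t$. Thus
\begin{equation}\label{eq:k}
k_s\circ f^\omega_{s,t}=k_t,\qquad s\le t\le0.
\end{equation}
For $t<0$, $k_t$ is a Schwarz--Christoffel map from $\UH$ onto $\UH$ minus the ray $\{re^{i\theta}:r\ge ba^{-\beta}|t|^{(1-\beta)/2}\}$, and it sends $\omega_t$ to the tip of the ray. The map $k_0(z)=z^{1-\beta}$ sends $\UH$ onto $\{0<\arg w<\theta\}$.

Consequently, on $[t,0]$ the function $\omega$ generates a crosscut of $\UH$ from $\omega_t$ to $-a\sqrt{|t|}$. The Jordan domain
\[
D_t=k_t^{-1}(\{\theta<\arg w<\pi\})
\]
under this crosscut is captured at time $0$. We call the open interval
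\[
\bigl(-\sigma\sqrt{|t|},\,-a\sqrt{|t|}\bigr)=\bigl(\omega_t,\,\omega_t+b\sqrt{|t|}\bigr)
\]
the \emph{base} of $D_t$. Each point of the base is the center of a half-disc which is contained in $D_t$ and on which $k_t$ is bounded away from $0$.

On $[0,\infty)$ the function $\omega$ generates a ray from $0$ into $\UH$. For $t>0$, as $z\to0$ from the right or from the left of this ray, we have respectively
\begin{equation}\label{eq:ray}
g^\omega_{0,t}(z)\to\omega_t+c\sqrt t\qquad\text{or}\qquad g^\omega_{0,t}(z)\to\omega_t-\tfrac4c\sqrt t.
\end{equation}
The image of the ray under $k_0$ is a ray of some argument $\theta'\in(0,\theta)$.

\section{Empty interior in the range $\sigma\le10/\sqrt6$}\label{lower}
Part $(i)$ of Theorem~\ref{main} will follow from the next proposition, in which $\lambda$ need not generate a curve.
\begin{prop}\label{countable}
Let $\lambda\in\Lambda_{\sigma_*}$ and $E=\{T(x):x>0\}\setminus\{\infty\}$. For every $T\in E$ there is $\eps>0$ such that $E\cap(T,T+\eps)=\emptyset$. In particular, $E$ is at most countable.
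\end{prop}
We begin with the three comparisons. The first is essentially contained in \cite[Lemma~3.1]{LR12}.
\begin{lem}\label{compare}
Suppose that $\|\lambda\|_{\frac12}\le\sigma$, where $\sigma>4$. Let $u_t>\lambda_t$, $t\in[t_0,T)$, be a real solution which is captured at time $T<\infty$.
\begin{enumerate}[(i)]
\item For $t\in[t_0,T)$ we have $\lambda_T-u_t\ge a\sqrt{T-t}$.
\item Let $T'\ge T$. If $\lambda_{T'}-u_t<b\sqrt{T'-t}$ holds for $t=t_0$, then it holds for all $t\in[t_0,T)$.
\item For $t\in[t_0,T)$ we have $u_t-\lambda_{t_0}\ge\frac4c\sqrt{t-t_0}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:X}, $X$ is a subsolution of the autonomous equation
\[
Z'=-\frac{(Z-a)(Z-b)}{2(\sigma-Z)}.
\]
The constant $b$ is a solution, so Gr\"onwall's inequality gives $(ii)$.

For $(i)$ take $T'=T$. Then $X$ is defined for all large $s$, and it is positive because $u_t$ increases to $\lambda_T$. If $X$ were ever smaller than $a$, it would afterwards decrease at a rate bounded away from $0$ and so become negative.

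For $(iii)$, the bound $\lambda_t\ge\lambda_{t_0}-\sigma\sqrt{t-t_0}$ shows that $u_t-\lambda_{t_0}$ is a supersolution of $\dot v=2/(v+\sigma\sqrt{t-t_0})$. It starts above the solution $v_t=\frac4c\sqrt{t-t_0}$, and hence stays above it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{countable}]
Let $\sigma=\sigma_*$. Suppose that $T\in E$ and $T+d_n\in E$, where $d_n\downarrow0$. Apply parts $(iii)$ and $(i)$ of Lemma~\ref{compare} to a solution captured at time $T+d_n$, with $t_0=T$ and $t=T+d_n/5$. By \eqref{eq:crit}, this gives
\begin{equation}\label{eq:rise}
\lambda_{T+d_n}-\lambda_T\ge\frac a2\sqrt{\frac{d_n}5}+a\sqrt{\frac{4d_n}5}=\sigma\sqrt{\frac{d_n}5}.
\end{equation}

Now let $u_t=g_t(x)$, where $x>0$ and $T(x)=T$. We claim that
\begin{equation}\label{eq:above}
\lambda_T-u_t\ge b\sqrt{T-t},\qquad 0\le t<T.
\end{equation}
Suppose that this fails at some time $t_0$. For large $n$, the hypothesis of Lemma~\ref{compare}$(ii)$ then holds with $T'=T+d_n$, and $t=T-4d_n/5$ is larger than $t_0$. Hence $\lambda_{T'}-u_t<b\sqrt{T'-t}$. But \eqref{eq:rise}, Lemma~\ref{compare}$(i)$ and \eqref{eq:crit} give
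\[
\lambda_{T'}-u_t\ge(\sigma+2a)\sqrt{\frac{d_n}5}=3b\sqrt{\frac{d_n}5}=b\sqrt{T'-t}.
\]
This proves \eqref{eq:above}.

Use $T$ as the reference time in \eqref{eq:X}. By \eqref{eq:above} we have $b\le X_s<\sigma$, so $dX_s/ds\le-2(\sigma-\xi_s)/\sigma^2$. Since $X$ is bounded, the non-negative function $\sigma-\xi_s$ is integrable. On the other hand, if $T-t\in[d_n,2d_n]$, then by \eqref{eq:rise}
\[
\lambda_T-\lambda_t\le\sigma\sqrt{T-t+d_n}-\sigma\sqrt{\frac{d_n}5}
\le\sigma\sqrt{T-t}-\sigma\Bigl(\frac1{\sqrt5}-\sqrt2+1\Bigr)\sqrt{d_n}.
\]
The last bracket exceeds $0.03$. Thus $\sigma-\xi_s\ge\sigma/50$ on infinitely many disjoint intervals of length $\log2$, which is a contradiction.
\end{proof}

The passage from interior points to real capture times follows the idea of \cite[Section~3.3]{LR12}.
\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Lemma~\ref{hit}, each real point $x$ of the curve equals $\gamma(T(x))$. Proposition~\ref{countable}, applied to $\lambda$ and $-\lambda$, shows that there are at most countably many such points.

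Suppose that $\gamma[0,\infty)$ has an interior point. By Baire's theorem, some $\gamma[0,n]$ contains an open disc $U\subset\UH$. Choose $s$ with $\gamma(s)\in U$. By (d) there is a set $V=B(\lambda_s,r)\cap\overline{\UH}$ with $f_s(V)\subset U$. For $w\in V\cap\UH$ we have $T_s(w)=T(f_s(w))$, so Lemma~\ref{hit} gives
\begin{equation}\label{eq:fs}
T_s(w)\le n,\qquad f_s(w)=\gamma(T_s(w)).
\end{equation}
Let $x\in(\lambda_s,\lambda_s+r)$. By (b) we have $T_s(x)\le n$, and there are points $w_m\to x$ in $\UH$ with $T_s(w_m)\le T_s(x)$. Lower semicontinuity forces $T_s(w_m)\to T_s(x)$, so \eqref{eq:fs} holds for $w=x$ as well.

By Proposition~\ref{countable}, applied to $\lambda_{s+\cdot}-\lambda_s$, the continuous function $f_s$ takes at most countably many values on $(\lambda_s,\lambda_s+r)$. It is therefore constant on this interval. By Schwarz reflection, this is impossible for a conformal map.
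\end{proof}

\section{Splitting a bubble in the range $\sigma>10/\sqrt6$}\label{splitting}
The classes $\Gamma_\sigma$ increase with $\sigma$, so in this section and the next we may fix $\sigma\in(\sigma_*,3\sqrt2\,]$. Then $\frac12\le\beta<\frac23$ and $\theta\le\pi/2$.

Let $\HH=\overline{\UH}\cup\{\infty\}$, and let $\CC$ be the space of continuous functions $\HH\to\mathbb C$ with the supremum norm. An \emph{affine map} will mean a map $w\mapsto rw+y$ with $r>0$ and $y\in\RR$. Consider the sectors
\[
S_1=\{\theta<\arg w<\pi\},\quad S_2=\{0<\arg w<\theta'\},\quad S_3=\{\theta'<\arg w<\theta\}
\]
and the maps
\[
P_1(w)=-w^{-\beta},\qquad P_2(w)=w^{\theta'/\pi},\qquad P_3(w)=e^{i\theta'}(-\bar w)^{(\theta-\theta')/\pi}.
\]
Each $P_j$ is a homeomorphism from $\HH$ onto the spherical closure of $S_j$. The first two are conformal in $\UH$ and the third is anticonformal.

We call $\lambda\in\Lambda_\sigma$ \emph{admissible} if it is locally Lipschitz outside a locally finite set of positive times, its \emph{cusps}, and if near each cusp $T$ either $\lambda_t=\lambda_T+\omega_{t-T}$ (a \emph{peak}) or $\lambda_t=\lambda_T-\omega_{t-T}$ (a \emph{trough}). A Lipschitz function has seminorm less than $4$ on short intervals, where it generates simple curves. So by Section~\ref{sqrt} and (d), an admissible function generates a curve $\gamma$.

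The \emph{bubble map} of a peak $T$ is
\[
F_T=f_{T-\delta}\circ\bigl(\lambda_T+k_{-\delta}^{-1}\circ P_1\bigr),
\]
where $\delta>0$ is such that $\lambda_t=\lambda_T+\omega_{t-T}$ on $[T-\delta,T]$. By \eqref{eq:k}, it does not depend on $\delta$. Since $k_{-\delta}^{-1}\circ P_1$ maps $\UH$ conformally onto the Jordan domain $D_{-\delta}$, $F_T$ extends to an element of $\CC$. For a trough, $F_T$ is the corresponding bubble map of $-\lambda$ followed by $\iota$. In both cases the points of $F_T(\UH)$ have capture time $T$, and $F_T(\infty)=\gamma(T)$. We call $B_T=F_T(\HH)$ the \emph{bubble} of $T$. By Section~\ref{sqrt},
\begin{equation}\label{eq:hull}
K_t\subset\gamma[0,t]\cup\bigcup_{T\le t}B_T.
\end{equation}
To keep track of the curve and the bubbles together, we use the closed set
\[
\GG(\lambda)=\{(t,\gamma(t)):t\ge0\}\cup\bigcup_T\bigl(\{T\}\times B_T\bigr)\subset[0,\infty)\times\mathbb C.
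\]

\begin{prop}\label{split}
There is a constant $M$ with the following property. Let $\lambda$ be admissible, let $T$ be a cusp and let $x\in\RR$. For all small $\tau>0$ there is an admissible $\lambda^\tau$ which equals $\lambda$ outside $J_\tau=(T-\tau,T+M\tau)$, and whose cusps are those of $\lambda$ with $T$ replaced by three cusps in $J_\tau$. As $\tau\to0$, the following hold.
\begin{enumerate}[(i)]
\item After precomposition with suitable affine maps, the three new bubble maps converge in $\CC$ to $F_T\circ(x+P_j)$, $j=1,2,3$.
\item The Loewner maps of $\lambda^\tau$ satisfy $\sup_{t\notin J_\tau}\sup_{\UH}|f_t^\tau-f_t|\to0$. The bubble maps of the other cusps converge in $\CC$ to those of $\lambda$.
\item $\GG(\lambda^\tau)$ lies in an $o(1)$-neighborhood of $\GG(\lambda)$.
\end{enumerate}
\end{prop}

We first describe the modification at unit scale. Let $R>2$ be a constant, to be fixed in Lemma~\ref{model}, and let $M=16R^4$. For $p\in(0,1)$ put $T_1=p^2-1$, $T_2=0$, $T_3=R^2$, and define on $\RR$
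\begin{align*}
\omega^p_t&=-\sigma(1-p)+\omega_{t-T_1},\\
Q_t&=\sigma\min\Bigl\{-1,\ -R+\sqrt{|t-R^2|},\ -\tfrac12-\sqrt{\dist(t,[0,2R^2])}\Bigr\},\\
\mu^p&=\max\{\omega,\omega^p,Q\}.
\end{align*}
Each of these functions has seminorm at most $\sigma$.

The difference $\omega^p-\omega$ increases on $(-\infty,T_1]$, vanishes at $-1$, decreases on $[T_1,0]$ and is negative on $[0,\infty)$. So it is positive exactly on an interval $(-1,t_*)$ with $T_1<t_*<0$. Also, $Q\le\omega$ outside $(1,M)$ and $Q\ge\omega$ on $[1,2R^2]$. Hence $\mu^p=\omega$ outside $(-1,M)$, and
\[
\mu^p_t=\begin{cases}
\omega^p_t,& -1\le t\le t_*,\\
\omega_t,& t_*\le t\le1,\\
-\sigma,& 1\le t\le 2R-1,\\
-\sigma R-\omega_{t-T_3},& |t-T_3|\le(R-1)^2.
\end{cases}
\]
The function $\mu^p$ has peaks at $T_1$ and $T_2$ and a trough at $T_3$. Elsewhere it is locally Lipschitz, because the third term in $Q$ matters only where the distance is at least $\frac14$.

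Start the equation driven by $\mu^p$ at time $-1$, and let $G_1,G_2,G_3$ be the bubble maps of $T_1,T_2,T_3$. At time $T_1$ the curve lands at the real point
\[
e_p=-\sigma+bp.
\]
The next lemma says that near this point the three bubbles look like $S_1,S_2,S_3$.

\begin{lem}\label{model}
If $R$ is large enough, then the following hold.
\begin{enumerate}[(i)]
\item There is $r>0$ such that $\UH\cap B(e_p,r)\subset K_{-1,M}$ for all $p$ near $\beta$.
\item There are affine maps $A_j=A_j(p,N)$ such that, as $p\to\beta$ and $N\to\infty$,
\[
N(G_j\circ A_j-e_p)\to P_j,\qquad j=1,2,3,
\]
uniformly on $\HH$ in the spherical metric.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\chi_p=-\sigma(1-p)+p\,k_{-1}^{-1}$. By reflection this map is univalent near $0$, with $\chi_p(0)=e_p$ and $\chi_p'(0)>0$. Since $\omega^p_{T_1+p^2t}=-\sigma(1-p)+p\,\omega_t$, Section~\ref{sqrt} shows that $G_1=\chi_p\circ P_1$ up to a dilation of the variable, and that
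\begin{equation}\label{eq:atT1}
g_{-1,T_1}(\chi_p(v))=-\sigma(1-p)+p\,k_0^{-1}(v),\qquad v\in S_2\cup S_3.
\end{equation}

\emph{Step 1.} We claim that there is $r_1>0$ such that, for $p$ near $\beta$,
\begin{equation}\label{eq:sector}
\chi_p(S_j\cap B(0,r_1))\subset G_j(\UH),\qquad j=1,2,3,
\end{equation}
and such that for $j=2,3$ the map $G_j^{-1}$ is bounded on the set on the left. The case $j=1$ is clear.

For $p=\beta$, let $u^+$ and $u^-$ be the real solutions given on $(T_1,t_*]$ by
\[
u_t^+=\mu^\beta_t+c\sqrt{t-T_1},\qquad u^-_t=\mu^\beta_t-\tfrac4c\sqrt{t-T_1}.
\]
We use \eqref{eq:atT1}, \eqref{eq:ray} and the continuous dependence of solutions on the initial value and the driving function. They show that, as $p\to\beta$ and $v\to0$ in $S_2$,
\begin{equation}\label{eq:upm}
g_{-1,t}(\chi_p(v))\to u_t^+
\end{equation}
for each fixed $t>\beta^2-1$ before the capture time of $u^+$. The same holds with $S_3$ and $u^-$.

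Consider $j=2$. For $p=\beta$, write $q_1=\sqrt{t_*-T_1}$ and $q_2=\sqrt{|t_*|}$. Then $q_2-q_1=1-\beta$ and $q_1^2+q_2^2=1-\beta^2$. Since $\beta<\frac23$,
\[
\frac{(q_2-q_1)^2}{q_1^2+q_2^2}=\frac{1-\beta}{1+\beta}>\frac15.
\]
This says that $(2q_2-q_1)(q_2-2q_1)>0$, so $q_2>2q_1$. By \eqref{eq:equiv} we also have $c<2b$, and therefore
\begin{equation}\label{eq:key}
0<u^+_{t_*}-\omega_{t_*}=cq_1<bq_2=b\sqrt{|t_*|}.
\end{equation}
Thus we can fix $t<0$ slightly larger than $t_*$ such that $u^+_t$ lies in the base of $D_t$. For $p$ near $\beta$ we have $\mu^p=\omega$ on $[t,0]$, so $G_2=f_{-1,t}\circ k_t^{-1}\circ P_1$. By \eqref{eq:upm}, for small $v\in S_2$ the point $g_{-1,t}(\chi_p(v))$ lies in a half-disc in $D_t$ on which $k_t$ is bounded away from $0$. This proves the claim for $j=2$.

Consider $j=3$. By the mirror image of Lemma~\ref{compare}$(i)$, capture of $u^-$ at a time $T$ requires $\mu^\beta_t-\mu^\beta_T\ge a\sqrt{T-t}$ just before $T$. This happens only at the trough, so $u^-$ is defined until $T_3$. The gap $\Delta=\mu^\beta_1-u^-_1$ does not depend on $R$. As $\mu^\beta$ is constant on $[1,2R-1]$, the gap at time $t=2R-1$ is $\sqrt{\Delta^2+8(R-1)}$. Fix $R$ so large that this is less than $b(R-1)=b\sqrt{T_3-t}$. Then $\iota(u^-_t+\sigma R)$ lies in the base of $D_{t-T_3}$, and we conclude as for $j=2$.

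The sectors are dense in $\UH$ and hulls are relatively closed, so \eqref{eq:sector} proves $(i)$. Moreover, the open sets $G_j(\UH)$ are disjoint, since they are captured at different times. Hence
\begin{equation}\label{eq:exact}
G_j(\UH)\cap\chi_p(\UH\cap B(0,r_1))=\chi_p(S_j\cap B(0,r_1)).
\end{equation}

\emph{Step 2.} Let $\eps=1/(N\chi_p'(0))$. Since $\chi_p$ is univalent,
\begin{equation}\label{eq:blow}
N(\chi_p(\eps v)-e_p)\to v
\end{equation}
in the spherical metric, uniformly for $v\in S_1\cup S_2\cup S_3$. As $\eps P_1(w)=P_1(\eps^{-1/\beta}w)$, this proves $(ii)$ for $j=1$.

Let $j\in\{2,3\}$, and write $P_j^{-1}(S_j\cap B(0,r_1))=\UH\cap B(0,r_2)$. On this half-disc,
\[
h=G_j^{-1}\circ\chi_p\circ P_j
\]
is a bounded conformal map into $\UH$. By \eqref{eq:exact}, $\im h$ tends to $0$ at $(-r_2,r_2)$. So $h$ extends by reflection to a univalent function on $B(0,r_2)$. After precomposing $G_j$ with an affine map we have $h(0)=0$ and $h'(0)=1$.

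Define $\eps'>0$ by $P_j(\eps'w)=\eps P_j(w)$, so that $\eps'\to0$, and let $w\in\UH$. If $\eps'w=h(\eps'w')$ for some $w'$, then
\[
G_j(\eps'w)=\chi_p(\eps P_j(w')).
\]
By Koebe's theorems, the spherical distance between $w$ and $w'$ tends to $0$ uniformly in $w$ and $p$. So $(ii)$ for these $w$ follows from \eqref{eq:blow}. For the remaining $w$, the one-quarter theorem gives $|w|\ge r_2/(4\eps')$, and by \eqref{eq:exact} the point $G_j(\eps'w)$ stays a fixed distance from $e_p$. Thus $P_j(w)$ and $N(G_j(\eps'w)-e_p)$ both tend to $\infty$ uniformly.
\end{proof}

Just before a peak, the flow has squeezed almost the whole bubble into a very small set. The next lemma locates this set.
\begin{lem}\label{zoom}
Let $T$ be a peak of an admissible function. Write $\hat f_t(z)=f_{T+t}(\lambda_T+z)$ and $\rho=((b-a)\sqrt\tau)^{1/\beta}$. Then
\begin{equation}\label{eq:zoom}
\hat f_{-\tau}(z)-F_T\Bigl(\frac{z+b\sqrt\tau}\rho\Bigr)\to0\qquad\text{as }\tau\downarrow0\text{ and }z\to0\text{ in }\UH.
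\end{equation}
Moreover, for each $r>0$ we have $\hat f_{-\tau}-\hat f_0\to0$ uniformly on $\UH\setminus B(0,r)$.
\end{lem}
\begin{proof}
Put $w=(z+b\sqrt\tau)/\rho$. By compactness, it suffices to prove \eqref{eq:zoom} along sequences for which $w$ converges to some $w_0\in\HH$. Fix a small $\delta>0$. By \eqref{eq:k}, $\hat f_{-\tau}=\hat f_{-\delta}\circ k_{-\delta}^{-1}\circ k_{-\tau}$, and by the choice of $\rho$,
\[
k_{-\tau}(z)=(z+b\sqrt\tau)^{1-\beta}+P_1(w)\to P_1(w_0).
\]
If $w_0=\infty$, the limit is $0$, where $k_{-\delta}^{-1}$ is continuous. If $w_0$ is finite, then $z/\sqrt\tau\to-b$, because $\rho=o(\sqrt\tau)$. As $-b$ lies in the base of $D_{-1}$, we eventually have $k_{-\tau}(z)\in S_1$, and the restriction of $k_{-\delta}^{-1}$ to $S_1$ extends continuously to the spherical closure of $S_1$. In both cases $\hat f_{-\tau}(z)\to F_T(w_0)$.

For the last statement, (c) shows that $\hat f_{-\tau}=\hat f_0\circ g^\omega_{-\tau,0}$ outside $B(0,r)$ when $\tau$ is small, and that $g^\omega_{-\tau,0}(z)=z+O(\sqrt\tau)$. It remains to use the uniform continuity of $\hat f_0$.
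\end{proof}

\begin{proof}[Proof of Proposition~\ref{split}]
Replacing $\lambda$ by $-\lambda$ if necessary, we may assume that $T$ is a peak. With $\rho$ as in Lemma~\ref{zoom}, set
\[
N=\frac{\sqrt\tau}\rho,\qquad p=\beta+\frac x{bN}.
\]
Then $N\to\infty$ and $p\to\beta$ as $\tau\to0$, and $e_p=-b+x/N$. Define
\[
\lambda^\tau_{T+t}=\max\bigl\{\lambda_{T+t},\ \lambda_T+\sqrt\tau\,\mu^p_{t/\tau}\bigr\},\qquad t\ge-T.
\]
This function has seminorm at most $\sigma$. The inequality $\lambda_{T+t}\ge\lambda_T+\omega_t$ holds for all $t$, with equality for $t$ in a fixed neighborhood of $0$. So for small $\tau$ we have $\lambda^\tau=\lambda$ outside $J_\tau$, while $\lambda^\tau_{T+t}=\lambda_T+\sqrt\tau\mu^p_{t/\tau}$ in that neighborhood. Thus $\lambda^\tau$ is admissible and has the stated cusps.

In the variable $\zeta=z/\sqrt\tau$, \eqref{eq:zoom} reads
\begin{equation}\label{eq:zoom2}
\hat f_{-\tau}(\sqrt\tau\zeta)=F_T\bigl(x+N(\zeta-e_p)\bigr)+o(1)\qquad\text{as }\tau\to0,\ \sqrt\tau\zeta\to0.
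\end{equation}
Up to a dilation of the variable, the new bubble maps are $\hat f_{-\tau}(\sqrt\tau\,G_j)$. The $G_j$ are uniformly bounded by (c). Hence $(i)$ follows from \eqref{eq:zoom2} and Lemma~\ref{model}$(ii)$.

Next, $f^\tau_{T+M\tau}(\lambda_T+z)=\hat f_{-\tau}(\sqrt\tau\zeta)$, where $\zeta$ is the image of $z/\sqrt\tau$ under the map $f_{-1,M}$ of $\mu^p$. By (c) and Lemma~\ref{model}$(i)$,
\[
\sqrt\tau\zeta=z+O(\sqrt\tau),\qquad|\zeta-e_p|\ge r.
\]
If $z\to0$, then \eqref{eq:zoom2} shows that $\hat f_{-\tau}(\sqrt\tau\zeta)\to F_T(\infty)=\hat f_0(0)$. If $z$ stays away from $0$, then the last statement of Lemma~\ref{zoom} shows that $\hat f_{-\tau}(\sqrt\tau\zeta)-\hat f_0(z)\to0$. It follows that $f^\tau_{T+M\tau}-f_T\to0$ uniformly on $\UH$. By (c) and (d), also $f_{T+M\tau}-f_T\to0$ uniformly.

For $t\le T-\tau$ the Loewner maps are unchanged. For $t\ge T+M\tau$, the maps $f^\tau_t$ and $f_t$ arise from $f^\tau_{T+M\tau}$ and $f_{T+M\tau}$ by precomposition with the same map $f_{T+M\tau,t}$. So the supremum in $(ii)$ tends to $0$. Outside $J_\tau$, the curve and the bubble maps change by at most this supremum. This proves $(ii)$, and $(iii)$ for times outside $J_\tau$.

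Finally, the new bubbles and the part of the new curve traced during $J_\tau$ consist of points $\hat f_{-\tau}(\sqrt\tau\zeta)$ with $\zeta$ bounded. By \eqref{eq:zoom2}, they lie within $o(1)$ of $B_T$. This completes the proof of $(iii)$.
\end{proof}

\section{Filling the half-plane}\label{filling}
\subsection{Making the bubbles small}
We now iterate the operation in Proposition~\ref{split}$(i)$. For $F\in\CC$ and $x\in\RR$, call the three functions $F\circ(x+P_j)$ the \emph{children} of $F$ at $x$. For $\eps>0$ define
\begin{align*}
\CC_0(\eps)&=\{F\in\CC:\diam F(\HH)<\eps\},\\
\CC_{n+1}(\eps)&=\{F\in\CC:\text{for some }x,\text{ all children of $F$ at $x$ lie in }\CC_n(\eps)\}.
\end{align*}
By induction, these sets are open and increase with $n$. Since the $P_j$ are homogeneous, the sets are also invariant under precomposition with affine maps.

\begin{prop}\label{small}
For every $\eps>0$ we have $\bigcup_n\CC_n(\eps)=\CC$.
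\end{prop}

Let $\mesh(F)$ be the infimum of those $\eps$ for which $F\in\bigcup_n\CC_n(\eps)$. We must show that it vanishes. From the definition, it is invariant under precomposition with affine maps, and
\begin{gather}
\mesh(F)\le\diam F(\HH),\qquad|\mesh(F)-\mesh(\tilde F)|\le2\|F-\tilde F\|_\infty,\label{eq:m1}\\
\mesh(F)\le\max_j\,\mesh(F\circ(x+P_j))\qquad\text{for every }x\in\RR.\label{eq:m2}
\end{gather}
All cuts end at the point $\infty$. We first show that this is no restriction, since the point can be moved along the boundary by cutting off many small pieces.

\begin{lem}\label{mobius}
If $F\in\CC$ and $\psi$ is a M\"obius automorphism of $\UH$, then $\mesh(F\circ\psi)=\mesh(F)$.
\end{lem}
\begin{proof}
By affine invariance, $\mesh(F\circ\psi)$ depends on $\psi$ only through $y=\psi(\infty)$. Denote it by $\mesh(F;y)$. The automorphisms act transitively on ordered pairs of distinct boundary points. It is therefore enough to prove that
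\begin{equation}\label{eq:move}
\mesh(F;0)\le\mesh(F;-1)\qquad\text{for all }F\in\CC.
\end{equation}

The map $\psi_0(w)=-1/(w+1)$ sends the closed sector $\{0\le\arg w\le\theta\}$, with $\infty$ included, onto a lens $L$ bounded by $[-1,0]$ and a circular arc. Since $\theta\le\pi/2$, we have $\re z\le0$ on $L$. Let $\varphi:\UH\to\UH\setminus L$ be the conformal map with $\varphi(w)=w+O(1/|w|)$ at $\infty$. Put
\[
\ell=-\varphi^{-1}(-1),\qquad\Phi(w)=\varphi(w-\ell).
\]
Both $\psi_0\circ P_1$ and $\Phi$ map $\UH$ conformally onto $\UH\setminus L$, and $\psi_0(P_1(\infty))=-1=\Phi(0)$. So \eqref{eq:m2}, applied to $F\circ\psi_0$ with $x=0$, gives
\begin{equation}\label{eq:nibble}
\mesh(F;0)\le\max\{\diam F(L),\ \mesh(F\circ\Phi;0)\}.
\end{equation}

We need an estimate for the iterates $\Phi^n$. The function $\varphi(w)-w$ has non-negative imaginary part, so it is non-decreasing on the real intervals where it is real. It therefore takes values in $[0,\ell-1]$ on $(-\infty,-\ell]$, and is at most $0$ on $[\varphi^{-1}(0),\infty)$. In particular $\ell\geq1$. Between these intervals, $\re\varphi(w)-w\le-w<\ell$. By compactness and the maximum principle, there is $\nu>0$ such that $\re(\varphi(w)-w)\le\ell-\nu$ on $\overline{\UH}$. Consequently,
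\[
\re\Phi(w)\le\re w-\nu,\qquad|\Phi(w)-w+\ell|\le\frac C{1+|\re w|}.
\]
The real parts along an orbit are $\nu$-separated by the first inequality. Summing the second inequality along the orbit, we obtain
\begin{equation}\label{eq:orbit}
|\Phi^n(w)-w+n\ell|\le C\log(n+1),\qquad w\in\overline{\UH},\ n\ge0.
\end{equation}

Let $F_n(w)=F(w/(n\ell))$. Applying \eqref{eq:nibble} $n$ times gives
\[
\mesh(F;0)=\mesh(F_n;0)\le\max\Bigl\{\max_{0\le m<n}\diam F_n(\Phi^m(L)),\ \mesh(F_n\circ\Phi^n;0)\Bigr\}.
\]
Let $n\to\infty$, and use \eqref{eq:orbit} and the uniform continuity of $F$. The first term tends to $0$. The function $F_n\circ\Phi^n$ is within $o(1)$, in $\CC$, of $\tilde F_n(w)=F(w/(n\ell)-1)$, and $\mesh(\tilde F_n;0)=\mesh(F;-1)$. Now \eqref{eq:m1} gives \eqref{eq:move}.
\end{proof}

We will use the Gehring--Hayman theorem \cite{GH62}, see also \cite[Section~4.6]{Pom92}. It states that the Euclidean length of the hyperbolic geodesic between two boundary points of a Jordan domain is at most an absolute constant times the length of any crosscut with the same endpoints.

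\begin{proof}[Proof of Proposition~\ref{small}]
Let $\mathcal R\subset\CC$ consist of the conformal and anticonformal maps of $\UH$ onto bounded Jordan domains with rectifiable boundary. For $F\in\mathcal R$, write $\per(F)$ and $\area(F)$ for the perimeter and the area of the image. By the Koebe distortion theorem, the curves $F(x+e^{i\theta}\RR_+)$ and $F(x+e^{i\theta'}\RR_+)$ are at most $C(\sigma)$ times as long as the geodesic $F(x+i\RR_+)$. This geodesic has finite length by the Fej\'er--Riesz inequality. So all children of $F$ belong to $\mathcal R$.

Divide the boundary of $F(\UH)$ into four arcs of equal length, and map the domain conformally onto a rectangle with these arcs as its sides. Apply the Cauchy--Schwarz inequality along the segments parallel to the shorter side. This yields a crosscut of length at most $\sqrt{\area(F)}$ which joins two opposite arcs. By Lemma~\ref{mobius}, we may assume that its endpoints are $F(0)$ and $F(\infty)$. By the Gehring--Hayman theorem, each child $\tilde F$ of $F$ at $0$ then satisfies
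\[
\per(\tilde F)\le\tfrac34\per(F)+C\sqrt{\area(F)},\qquad\area(\tilde F)\le\area(F),
\]
where $C=C(\sigma)$. Repeat this for the children, and so on. Since the diameter is at most the perimeter, \eqref{eq:m1} and \eqref{eq:m2} give
\begin{equation}\label{eq:area}
\mesh(F)\le4C\sqrt{\area(F)},\qquad F\in\mathcal R.
\end{equation}

As $x$ runs through $\RR$, the area of $F(x+S_1)$ increases continuously from $0$ to $\area(F)$. So for a suitable $x$, all three children have area at most $\frac12\area(F)$. Repeating this and using \eqref{eq:m2} and \eqref{eq:area}, we find that $\mesh(F)=0$ for $F\in\mathcal R$.

Finally, fix $F_0\in\mathcal R$. Any $F\in\CC$ is the composition of $F_0$ with the uniformly continuous function $F\circ F_0^{-1}$. Given $\eps>0$, there is thus $\delta>0$ such that $F_0\in\CC_n(\delta)$ implies $F\in\CC_n(\eps)$.
\end{proof}

\subsection{The limiting curve}
We start from a driving function whose hulls exhaust $\UH$. The device of keeping the function constant for a long time between two square-root pieces is taken from \cite[Section~3.1]{LR12}.

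\begin{lem}\label{start}
There are an admissible function $\lambda^0$ and times $t_n\uparrow\infty$, none of them a cusp, such that $\dist(0,H_{t_n})\to\infty$.
\end{lem}
\begin{proof}
Let $R_n=(n+1)!$ and $t_n=3R_n^2$, and set
\[
\lambda^0_t=\sigma\sum_{n\ge1}(-1)^n\max\Bigl\{0,\ R_n-\sqrt{|t-2R_n^2|}\Bigr\}.
\]
The $n$th term is supported on $[R_n^2,t_n]$, and these intervals are disjoint. The positive and negative parts of $\lambda^0$ have seminorm at most $\sigma$. For $m<n$ we have $R_n\ge3R_m$, and hence, for all $s$ and $t$,
\[
R_m+R_n\le\sqrt{2R_n^2-2R_m^2}\le\sqrt{|s-2R_m^2|}+\sqrt{|t-s|}+\sqrt{|t-2R_n^2|}.
\]
This bounds the increments between terms of opposite sign. So $\lambda^0$ is admissible.

We show that, for large $n$, every $z\in\UH$ with $|z|\le R_{n-1}$ is captured by time $t_{n+1}$. Suppose that $z$ is not. By symmetry we may take $n$ even. By (c), $g_{t_{n-1}}(z)=O(R_{n-1})$. While the driving function vanishes we have $\partial_t(g_t^2)=4$, so
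\[
g_{R_n^2}(z)=(\pm2+o(1))R_n,
\]
uniformly in $z$. Since $b>2$, Section~\ref{sqrt} shows that a half-disc centered at $2R_n$, of radius comparable to $R_n$, is captured at the peak $2R_n^2$. So the sign is negative. The real part of $g_t(z)$ then remains negative as long as $\lambda^0\ge0$. The same computation now gives $g_{R_{n+1}^2}(z)=(-2+o(1))R_{n+1}$. Hence $z$ is captured at the trough $2R_{n+1}^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Take $\lambda^0$ and $t_n$ from Lemma~\ref{start}. We construct admissible functions $\lambda^n$, with curves $\gamma^n$ and Loewner maps $f^n_t$, such that no $t_k$ is a cusp and the following hold for $n\ge1$:
\begin{enumerate}[(1)]
\item the bubbles of $\lambda^n$ before time $t_n$ have diameter less than $1/n$;
\item $\GG(\lambda^n)$ lies in the $\eta_n$-neighborhood of $\GG(\lambda^{n-1})$;
\item $|f^n_{t_k}-f^{n-1}_{t_k}|\le\eta_n$ on $\UH$ for every $k$.
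\end{enumerate}
Here $\eta_n>0$ may be prescribed once $\lambda^{n-1}$ is known.

To obtain $\lambda^n$, define the rank of a cusp $T<t_n$ to be the least $m$ with $F_T\in\CC_m(1/n)$. It is finite by Proposition~\ref{small}. Start with $\lambda^{n-1}$. If some cusp has rank $m\ge1$, choose $x$ such that the children of its bubble map at $x$ lie in $\CC_{m-1}(1/n)$, and apply Proposition~\ref{split}. The sets $\CC_j(1/n)$ are open and affinely invariant. So for small $\tau$, the cusp is replaced by three cusps of rank at most $m-1$, no other rank increases, and $\overline{J_\tau}$ contains no $t_k$.

The sum of $4^{\mathrm{rank}}$ over the cusps before $t_n$ drops by at least $1$ in each such step. Hence (1) holds after a number of steps that is bounded in advance. Taking $\tau$ small enough in each step gives (2) and (3).

By (1) and compactness, there is $\delta_n>0$ such that for every $t\le t_n$ the set
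\[
\{z:\dist((t,z),\GG(\lambda^n))\le\delta_n\}
\]
has diameter at most $1/n$. We prescribe $\eta_n=2^{-n}\min\{1,\delta_1,\dots,\delta_{n-1}\}$. Then (2) gives $|\gamma^m-\gamma^n|\le1/n$ on $[0,t_n]$ for all $m\ge n$. So $\gamma^n$ converges locally uniformly to a curve $\gamma$. By the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $\lambda^n$ converges locally uniformly to some $\lambda\in\Lambda_\sigma$.

We check that $\lambda$ generates $\gamma$. By (a) and the Carath\'eodory kernel theorem, the domain $H_t$ of $\lambda$ is the kernel of the domains $H^n_t$ of $\lambda^n$. Let $H$ be the unbounded component of $\UH\setminus\gamma[0,t]$. Every compact subset of $H$ lies in $H^n_t$ for large $n$, so $H\subset H_t$. Conversely, every point of $H_t$ has a neighborhood which lies in $H^n_t$ for large $n$, so it is not on $\gamma[0,t]$. Since $H_t$ is connected, $H_t=H$.

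Finally, let $r>0$. By Lemma~\ref{start} and (3), there is $k$ such that $\UH\cap B(0,r)$ lies in the hull of every $\lambda^n$ at time $t_k$. By \eqref{eq:hull} and (1), for $n\ge k$ each point of this half-disc is within $1/n$ of $\gamma^n[0,t_k]$. So the compact set $\gamma[0,t_k]$ contains the closed half-disc. Since $r$ was arbitrary, $\gamma[0,\infty)=\overline{\UH}$.
\end{proof}

\section{Additional remarks}
The construction needs $\sigma>\sigma_*$, rather than just $\sigma>4$, only in \eqref{eq:key}. At $\sigma=\sigma_*$ we have $\beta=\frac23$ and $cq_1=bq_2$. The two peaks of $\mu^\beta$ are then $d=\frac59$ apart, and the two square roots cross at the times $T_1-4d/5$ and $T_1+d/5$. These are exactly the times used in the proof of Proposition~\ref{countable}, which explains why the two bounds agree.

Theorem~\ref{main} also shows a difference between the deterministic and the random phases. SLE$_\kappa$ meets the real line in an uncountable set as soon as $\kappa>4$, well before it becomes space-filling. In the classes $\Gamma_\sigma$, uncountable boundary intersections and space-filling curves appear at the same value of $\sigma$.

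Two related questions are not settled here. First, the construction gives no modulus of continuity, and we do not know whether the curve in Theorem~\ref{main}$(ii)$ can be taken H\"older continuous for every $\sigma>\sigma_*$. Second, part $(i)$ does not exclude curves of positive area. Since quasislits have zero area, part $(ii)$ places the threshold for positive area in $[4,10/\sqrt6\,]$.

\end{document}
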